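\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\title{\bf Okamoto's equation for Schlesinger systems\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Okamoto's equation recasts the $2\times2$ Schlesinger system with four poles as one equation for the logarithmic derivative of the tau-function. Korotkin and Samtleben found equations of this kind for $2\times 2$ systems with any number of poles. They asked for analogues in higher rank, and for equations equivalent to the Schlesinger system. We answer both questions in two ways. First, for every simple Lie algebra $\g$ and every number $N\ge4$ of poles, we prove that the Schlesinger system is birationally equivalent to one scalar ordinary differential equation for the derivative of $\log\tau$ with respect to a single pole. Its order is exactly $(N-2)\dim\g-N\operatorname{rank}\g$, and all invariants of the residues are recovered rationally from its solution. Second, for $N>\dim\g$ we give explicit equations of order at most four which characterize the non-degenerate tau-functions.
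\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of dimension $d$ and rank $r$. Fix an invariant form $\ip{\,}{}$ on $\g$, so that the Killing form is $\kappa\ip{\,}{}$ with $\kappa\neq0$. For $\mathfrak{sl}(M)$ with the trace form, $\kappa=2M$. The Schlesinger system \cite{Sch} for residues $A_1,\dots,A_N\in\g$ with $\sum_jA_j=0$ reads
\begin{equation}\label{sch}
\frac{\p A_j}{\p\la_i}=\frac{[A_i,A_j]}{\la_{ij}}\quad(i\ne j),\qquad
\frac{\p A_j}{\p\la_j}=-\sum_{i\ne j}\frac{[A_i,A_j]}{\la_{ij}},\qquad \la_{ij}:=\la_i-\la_j .
\end{equation}
It keeps the monodromy of the connection $d-\sum_jA_j\,dz/(z-\la_j)$ constant. Let $\varphi_1,\dots,\varphi_r$ be basic invariant polynomials of $\g$. The $Nr$ Casimir functions $\varphi_a(A_j)$ are conserved. We denote their collection by $c$, and put $C_j=\ip{A_j}{A_j}$. The flows are generated by commuting Hamiltonians $H_j$, which define the tau-function \cite{JMU}:
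\begin{equation}\label{tau}
\{f,h\}=\sum_j\ip{A_j}{[\nabla_jh,\nabla_jf]},\qquad
H_j=\sum_{k\ne j}\frac{\ip{A_j}{A_k}}{\la_{jk}}=\frac{\p\log\tau}{\p\la_j}.
\end{equation}

For $\g=\mathfrak{sl}(2)$ and $N=4$ the system reduces to Painlev\'e VI. In this case the logarithmic derivative of $\tau$ satisfies a second order equation, known as Okamoto's equation or the $\sigma$-form \cite{JM,Ok}. Conversely, a generic solution of that equation determines the residues up to conjugation.

Korotkin and Samtleben \cite{KS} extended the first of these two facts to $\mathfrak{sl}(2)$ with any $N$. They obtained partial differential equations for $\log\tau$ of orders three and four, written through the Virasoro generators $L_m=\sum_j\la_j^{m+1}\p/\p\la_j$. Among the problems they left open are to find such equations for Lie algebras of higher rank, and to decide which equations for $\tau$ are equivalent to \eqref{sch}.

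Related work has gone in other directions. Rumanov \cite{Rum} derived the lowest order equations for Gaussian gap probabilities with several endpoints, which is again a $2\times2$ problem. Bilinear relations are known for whole lattices of tau-functions, see e.g.\ \cite{Suz}. In higher rank, Dubrovin and Mazzocco \cite{DM} wrote \eqref{sch} for $\mathfrak{sl}(M)$ in rational Darboux coordinates. There are also cyclic trace formulas which express derivatives of $\log\tau$ through the Lax matrix, see e.g.\ \cite{BBE,YZZ}. We know of no earlier result which goes back from a single tau-function to the residues in higher rank.

This paper has two aims. The main one is to extend both halves of Okamoto's result to every $\g$ and every $N\ge4$. Single out one pole $t=\la_N$, and put $H=\p_t\log\tau$. Theorem \ref{main} states that \eqref{sch} is birationally equivalent to one irreducible polynomial equation
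\begin{equation}\label{ode}
E\big(\la,c\,;H,H',\dots,H^{(\nu)}\big)=0,\qquad \nu=(N-2)\,d-N\,r .
\end{equation}
Here primes denote $t$-derivatives, and $\nu$ is the dimension of the generic phase space. For $\mathfrak{sl}(M)$ it equals $(M-1)(NM-2M-2)$.

A count of dimensions shows that $H$ satisfies some equation of order at most $\nu$. The content of the theorem is that nothing is lost in passing to $H$: the order is exactly $\nu$, and every invariant of the residues is a \emph{rational} function of $\la,c,H,\dots,H^{(\nu)}$. General theorems of differential algebra provide some function with this property \cite{Pog}, but do not say whether a given function has it. In control theory the property is called rational observability \cite{NS}.

We do not obtain a closed formula for $E$ in general. Our second aim is therefore to give explicit equations, which we do for $N>d$ in Theorem \ref{explicit}. They extend the equations of \cite{KS} to every $\g$ without raising their order, and we prove the converse as well.

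Section 2 shows that the quadratic Hamiltonians and the Casimir functions generate all invariants under Poisson brackets and rational operations. Section 3 contains the generalized Okamoto equations. Section 4 treats four poles and recovers the classical equation. Section 5 lists what remains open.

\section{Schlesinger system in terms of invariants}

\subsection{Invariants and quadratic Hamiltonians}

Let $G$ be the adjoint group, $\h$ a Cartan subalgebra and $T$ the corresponding torus. Throughout, $N\ge 4$, and ``generic'' means outside a countable union of proper analytic subsets. Put
\[
V=\Big\{(A_1,\dots,A_N)\in\g^N:\ \sum_jA_j=0\Big\},\qquad R=\C[V]^G,\qquad \cR=\operatorname{Frac}R .
\]
We use the following standard facts \cite{PV,Kos}.
\begin{itemize}
\item The graded ring $R$ is finitely generated and contains no linear forms. Irreducible factors of an invariant polynomial are invariant, and $\cR=\C(V)^G$.
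\item Call $x\in V$ \emph{stable} if its components lie in no common proper parabolic subalgebra. The orbit of a stable point is a whole fibre of $V\to\Spec R$ (Hilbert--Mumford). If in addition its stabilizer is trivial, then $\Spec R$ is smooth at its image and the quotient map is a submersion there (Luna). Both conditions hold generically, so $\dim R=(N-2)d$.
\item At a regular element of $\g$, the gradients of $\varphi_1,\dots,\varphi_r$ form a basis of its centralizer (Kostant).
\end{itemize}

The bracket \eqref{tau} descends to $R$. It may be computed after eliminating any one residue. Let $\cL=\cR(\la_1,\dots,\la_N)$, and let $\Omega$ be an algebraic closure of $\cL$. Derivations of $\cL$ extend uniquely to $\Omega$. The Schlesinger flows are the commuting derivations $D_j=\p/\p\la_j+\{H_j,\cdot\}$. From $\{H_i,H_j\}=0$ and \eqref{sch} we get, for distinct $i,j,k$,
\begin{equation}\label{der}
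D_iH_j=\frac{\ip{A_i}{A_j}}{\la_{ij}^2},\qquad
D_k\ip{A_i}{A_j}=\frac{\la_{ij}}{\la_{ki}\la_{kj}}\,\ip{A_i}{[A_j,A_k]} .
\end{equation}

Write $t=\la_N$ and $X=A_N$. For $1\le i\le N-1$ put
\[
h_i=\ip{X}{A_i},\qquad v_i=\{h_i,\cdot\},\qquad \Lambda_i=X+A_i,\qquad \chi_i(z)=\det(z-\ad\Lambda_i).
\]
Then
\begin{equation}\label{flow}
H=H_N=\sum_i\frac{h_i}{t-\la_i},\qquad D:=D_N=\p_t+\sum_i\frac{v_i}{t-\la_i}.
\end{equation}
From now on $\p_t$ is the partial derivative at fixed residues. The vector field $v_i$ acts by $v_iX=[\Lambda_i,X]$ and $v_iA_i=[\Lambda_i,A_i]$. It fixes $\Lambda_i$ and the other residues, and it raises degrees in $R$ by exactly one.

Let $\cP$ be the Lie algebra generated by the $h_i$ under the Poisson bracket. It is spanned by the functions $v_{i_1}\cdots v_{i_m}h_j$. Put $\cF=\C(\cP,c)$ and $B=\cF\cap R$. Both are closed under the bracket.

\begin{lemma}\label{vi}
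(a) The coefficients of $\chi_i$ belong to $B$. For each non-zero root $a$ of $\chi_i$ in $\Omega$ we have $v_ia=0$, and there is $q\in\Omega$, $q\ne0$, with $v_iq=aq$.

(b) Every $f\in R$ satisfies an equation $v_i^mf+b_1v_i^{m-1}f+\dots+b_mf=0$ with $b_k\in B$ and $v_ib_k=0$.

(c) The equation $v_iy=1$ has no solution $y\in\Omega$.
\end{lemma}

\begin{proof}
(a) Take $j\ne i,N$. Let $\Lambda_i$ be regular semisimple, and let $a_\alpha$ and $\Pi_\alpha$ be the non-zero eigenvalues and the spectral projectors of $\ad\Lambda_i$. For $m\ge1$,
\begin{equation}\label{moments}
v_i^mh_j=\ip{(\ad\Lambda_i)^mX}{A_j}=\sum_\alpha a_\alpha^m\,q_{\alpha j},\qquad q_{\alpha j}=\ip{\Pi_\alpha X}{A_j}.
\end{equation}
Since $N\ge4$, the variables $X,\Lambda_i,A_j$ are independent. Generically, therefore, the $a_\alpha$ are distinct and all $q_{\alpha j}\ne0$. So the Hankel matrix $(v_i^{k+l-1}h_j)_{k,l=1}^{d-r}$ is invertible. The coefficients of $z^{-r}\chi_i(z)$ give a linear recurrence for the sequence \eqref{moments}, and by Cramer's rule they lie in $\cF$. Solving \eqref{moments} for $q_{\alpha j}$ shows that $q_{\alpha j}\in\Omega$. Clearly $v_ia_\alpha=0$ and $v_iq_{\alpha j}=a_\alpha q_{\alpha j}$.

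(b) Extend $f$ to a polynomial on $\g^N$. For fixed $\Lambda\in\g$, let $\delta_\Lambda$ be the linear vector field which rotates $X$ and $A_i$ by $\ad\Lambda$. It acts on the polynomials of degree at most $\deg f$. The coefficients of its characteristic polynomial on this space are symmetric polynomials in the eigenvalues of $\ad\Lambda$. We have $(v_i^kf)(x)=(\delta_\Lambda^kf)(x)$ for $\Lambda=\Lambda_i(x)$. Now apply the Cayley--Hamilton theorem and (a).

(c) Taking a normalized field trace, we may assume $y\in\cL$. On a generic integral curve of $v_i$, with parameter $s$, the function $y$ is a quotient of two finite linear combinations of exponentials $e^{\mu s}$. Such a quotient cannot equal $s+{\rm const}$.
\end{proof}

\subsection{Generation of all invariants}

We shall test the invariants on the linear subspace
\[
Z=\{x\in V:\ X=\theta\in\h,\ \ A_1=\theta'\in\h\},
\]
on which $v_1$ vanishes. We eliminate $A_{N-1}$, so that the coordinates on $Z$ are $\theta,\theta'$ and the $A_j$ with $j\in J=\{2,\dots,N-2\}$. We abbreviate $\Lambda=\Lambda_1$.

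\begin{lemma}\label{cas}
The restrictions of the functions $c$ to $Z$ are algebraically independent. In particular $\cR$ has transcendence degree $\nu$ over $\C(c)$. An element of $R$ which Poisson commutes with $R$ is algebraic over $\C(c)$.
\end{lemma}

\begin{proof}
At a generic point of $Z$, a linear relation among the differentials of $c$ has the form $\sum_j\ip{\zeta_j}{\delta A_j}=0$, with $\zeta_j$ in the centralizer of $A_j$. It forces $\zeta_2=\dots=\zeta_{N-1}=:\zeta$. Then $\zeta$ commutes with $\Lambda=-A_2-\dots-A_{N-1}$, so $\zeta\in\h$. All root components of $A_2$ are non-zero, so $\zeta=0$. Varying $\theta$ and $\theta'$ now gives $\zeta_N=\zeta_1=0$.

If $f$ commutes with $R$, its Hamiltonian vector field is tangent to the orbit at a generic point of $V$. That is, $[\nabla_jf-\xi,A_j]=0$ for some $\xi\in\g$ and all $j$. Hence $df=\sum_j\ip{\nabla_jf-\xi}{dA_j}$ is a linear combination of the differentials of $c$.
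\end{proof}

\begin{lemma}\label{sep}
A generic point $x\in Z$ is stable, has trivial stabilizer, and has the following properties.

(a) Let $x'\in V$ satisfy $b(x')=b(x)$ for all $b\in B$, and $(v_1f)(x')=0$ for all $f\in R$. Then $x'\in Gx$.

(b) The common kernel of the differentials at $x$ of the elements of $B$ is the tangent space to $Gx$.
\end{lemma}

\begin{proof}
The stabilizer of $x$ fixes $\Lambda$, so it lies in $T$. It also fixes $A_2$, so it is trivial. Each $A_j$ is conjugate to a regular element $\theta_j\in\h$, with $\theta_N=\theta$ and $\theta_1=\theta'$. By Lemma \ref{cas}, the $Nr$ numbers $\alpha(\theta_j)$, $\alpha$ a simple root, are linearly independent over $\mathbb Q$. We mark the data of $x'$ by a tilde. Since $c\subset B$, each $\tilde A_j$ is also conjugate to $\theta_j$.

\smallskip\noindent\emph{Step 1: moving $x'$ into $Z$.}
A proper parabolic subalgebra $\mathfrak p\supset\h$ has a character $\psi$ whose restriction to $\h$ is a non-zero rational combination of roots. If $A\in\mathfrak p$ is conjugate to $\theta_j$, then $\psi(A)=\psi(w\theta_j)$ for some element $w$ of the Weyl group. If all $\tilde A_j$ lay in a conjugate of $\mathfrak p$, we would get $\sum_j\psi(w_j\theta_j)=0$, against linear independence. So $x'$ is stable, and the same argument applies to $x$.

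By Lemma \ref{vi}(a), $\ad\tilde\Lambda$ and $\ad\Lambda$ have the same eigenvalues. Thus $\tilde\Lambda$ is regular semisimple, and after conjugation $\tilde\Lambda\in\h$. Each $\alpha(\tilde\Lambda)$ equals $\beta(\theta+\theta')$ for some root $\beta$.

By hypothesis all invariants are constant on the integral curve of $v_1$ through $x'$. This curve therefore lies in $Gx'$. So there is $\xi\in\g$ with
\[
[\xi,\tilde X]=[\tilde\Lambda,\tilde X],\qquad [\xi,\tilde A_j]=0\quad(2\le j\le N-1).
\]
Then $\xi$ commutes with $\tilde\Lambda$, so $\xi\in\h$. If $\xi\ne0$, its centralizer lies in a proper parabolic subalgebra $\mathfrak p\supset\h$. This gives $\psi(\tilde\Lambda)+\sum_{j=2}^{N-1}\psi(w_j\theta_j)=0$, again against linear independence. Hence $\xi=0$, and $\tilde X,\tilde A_1\in\h$.

It follows that $\tilde X=w\theta$ and $\tilde A_1=w'\theta'$ for some $w,w'$ in the Weyl group. The equality of the values of $h_1$ reads $\ip{w\theta}{w'\theta'}=\ip{\theta}{\theta'}$. For generic $\theta,\theta'$ it forces $w=w'$. After one more conjugation, $x'\in Z$ with $\tilde X=\theta$ and $\tilde A_1=\theta'$.

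\smallskip\noindent\emph{Step 2: brackets on $Z$.}
Choose root vectors with $\ip{e_\alpha}{e_{-\alpha}}=1$. An element $\Lambda$ near the regular part of $\h$ can be written locally uniquely as $e^{\ad u}\Lambda_0$, with $\Lambda_0\in\h$ and $u\in\h^\perp$ small. Put $e_\alpha(\Lambda)=e^{\ad u}e_\alpha$. For $i=1$ and $j\in J$, the functions in \eqref{moments} factorize:
\[
q_{\alpha j}=\xi_\alpha\eta_{\alpha j},\qquad \xi_\alpha=\ip{X}{e_{-\alpha}(\Lambda)},\qquad \eta_{\alpha j}=\ip{A_j}{e_\alpha(\Lambda)} .
\]
On $Z$ the $\xi_\alpha$ vanish, and the $\eta_{\alpha j}$ are the root components of $A_j$.

The $a_\alpha$ are simple roots of $\chi_1$ at $x$. Inverting the Vandermonde system \eqref{moments} therefore expresses $q_{\alpha j}$ as a holomorphic function of finitely many elements of $B$. The same expression is valid near $x$ and near $x'$. As $B$ is closed under the bracket, all iterated brackets of the $q_{\alpha j}$ take equal values at $x$ and $x'$.

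The Hamiltonian vector field of a function of $\Lambda$ conjugates $X$ and $A_1$ simultaneously. Conjugation preserves the root lines of $\Lambda$, so it only rescales $\xi_\alpha$. Also $\xi_\alpha$ commutes with the entries of $A_j$ for $j\in J$. Hence $\{\eta_{\beta j},\xi_\alpha\}$ is divisible by $\xi_\alpha$, and
\[
\{q_{\alpha i},q_{\beta j}\}=\{\xi_\alpha,\xi_\beta\}\,\eta_{\alpha i}\eta_{\beta j}+(\text{a multiple of }\xi_\alpha\xi_\beta),\qquad i,j\in J .
\]
Bracketing once more and restricting to $Z$, we obtain
\begin{equation}\label{br}
\begin{aligned}
\{q_{\alpha i},q_{-\alpha,j}\}&=\{\xi_\alpha,\xi_{-\alpha}\}\;\eta_{\alpha i}\,\eta_{-\alpha,j},\\
\{q_{\gamma2},\{q_{\alpha2},q_{\beta2}\}\}&=\{\xi_\gamma,\{\xi_\alpha,\xi_\beta\}\}\;\eta_{\alpha2}\,\eta_{\beta2}\,\eta_{\gamma2}.
\end{aligned}
\end{equation}
The brackets on the right depend only on $(\theta,\theta')$. They are holomorphic on the connected set where $\theta+\theta'$ is regular.

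To see that they are not identically zero, expand at $X=0$, where $\xi_\alpha=\ip{X}{e_{-\alpha}(A_1)}+O(X^2)$. The part of the bracket coming from $X$ lowers the order in $X$ by one. The part coming from $A_1$ does not lower it. So on $Z$
\[
\{\xi_\alpha,\xi_{-\alpha}\}=\alpha(\theta)+O(\theta^2),\qquad
\{\xi_\gamma,\{\xi_\alpha,\xi_\beta\}\}=\ip{\theta}{[[e_{-\beta},e_{-\alpha}],e_{-\gamma}]}+O(\theta^2).
\]
If $\alpha+\beta+\gamma=0$, the last linear term is a non-zero multiple of $\gamma(\theta)$. Thus the first bracket, and the second for $\alpha+\beta+\gamma=0$, are non-zero at $x$.

\smallskip\noindent\emph{Step 3: proof of (a).}
All $\eta_{\alpha j}$ are non-zero at $x$. Comparing \eqref{br} at $x$ and $x'$ gives $\tilde\eta_{\alpha j}=s_\alpha\eta_{\alpha j}$, where $s_\alpha s_{-\alpha}=1$, and $s_\alpha s_\beta s_\gamma=1$ whenever $\alpha+\beta+\gamma=0$. So $s$ extends to a character of the root lattice, that is, to an element of $T$. After conjugation by $T$ we have $\tilde A_j=A_j+k_j$ with $k_j\in\h$, for all $j\in J$.

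The $k_j$ satisfy $\varphi_a(A_j+k_j)=\varphi_a(A_j)$ for $a=1,\dots,r$. These equations have finitely many solutions in $\h$, because their leading parts $\varphi_a|_\h$ have only the origin as a common zero. The solutions do not depend on $\theta$. The equality of the values of $h_j$ gives $\ip{\theta}{k_j}=0$. For generic $\theta$ this forces $k_j=0$. Hence $x'=x$.

\smallskip\noindent\emph{Step 4: proof of (b).}
Let $\delta$ be a vector in the common kernel. Subtracting a vector tangent to the orbit, we may assume $\delta\Lambda\in\h$. Then $0=\delta q_{\alpha2}=\eta_{\alpha2}\ip{\delta X}{e_{-\alpha}}$ for all $\alpha$, so $\delta$ is tangent to $Z$. By (a), the common level set of $B$ in $Z$ through a generic point $x$ is $Z\cap Gx$. This is a finite union of $T$-orbits. By generic smoothness, $\delta$ is tangent to $Tx$.
\end{proof}

\begin{theorem}\label{gen}
The Lie algebra $\cP$ and the Casimir functions generate the field of invariants: $\cF=\cR$.
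\end{theorem}

\begin{proof}
By Lemma \ref{sep}(b), $\cR$ is algebraic over $\cF$. Let $\iota$ be an embedding of $\cR$ into its algebraic closure which fixes $\cF$. We must show that $\iota$ is the identity. Since $v_i\cF\subset\cF$, uniqueness of the extension of derivations shows that $\iota$ commutes with each $v_i$.

We first locate the poles of $\iota f$ for $f\in R$. Let $Q\in R$ be an irreducible factor of the denominator of a coefficient of the minimal polynomial of $\iota f$ over $\cR$. All roots of this polynomial satisfy the equation of Lemma \ref{vi}(b). Along an integral curve of $v_i$ that equation has constant coefficients, so the roots stay bounded in finite time. Therefore $v_i$ cannot be transversal to $\{Q=0\}$ at a generic point, and $v_iQ=kQ$ with $k\in R$ of degree at most one. As $R$ has no linear forms, $k$ is constant. Comparing terms of lowest degree gives $k=0$.

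So $Q$ commutes with all $h_i$, hence with $\cF$, hence with $\cR$. By Lemma \ref{cas} it is algebraic over $\C(c)$, so it divides a non-zero polynomial in $c$. Applying this to generators of $R$, we find $0\neq p\in\C[c]$ such that $\iota R$ is integral over $R[1/p]$.

Let $\Gamma\subset\Spec R\times\Spec R$ be the irreducible variety with coordinate ring $R\cdot\iota R$. Its first projection is finite and surjective over $\{p\ne0\}$. The flow of $v_1$, acting on both factors, preserves $\Gamma$. Every $b\in B$ takes equal values at the two components of a point of $\Gamma$.

Take a generic $x\in Z$. Then $p(x)\neq0$ by Lemma \ref{cas}, so there is a point $([x],[x'])\in\Gamma$. The flow of $v_1$ fixes $[x]$, so it fixes each point of the finite fibre over $[x]$. Lemma \ref{sep}(a) now gives $[x']=[x]$. By Lemma \ref{sep}(b), finitely many elements of $B$ embed an analytic neighbourhood of $[x]$ into an affine space. Hence, near $([x],[x])$, the variety $\Gamma$ lies in the diagonal. Being irreducible, it lies in the diagonal everywhere, and $\iota$ is the identity.
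\end{proof}

\begin{remark}\rm
For $\mathfrak{sl}(2)$, Theorem \ref{gen} follows at once from classical invariant theory, since $R$ is generated by the traces of products of two and three residues. Its quantum counterpart is the description of the diagonal centralizer by the Racah algebra \cite{CGPV}.
\end{remark}

\section{Generalized Okamoto equations}

\subsection{Tensors preserved by the Schlesinger flow}

By a \emph{tensor space} we mean a finite direct sum of tensor products, over $\Omega$, of copies of $\operatorname{Der}_{\C(\la)}\Omega$ and its dual. Its elements are algebraic tensor fields along the phase space, with the poles as parameters. The derivations $\p_t$, $v_i$ and $D$ act on it by Lie derivatives, which we denote by the same letters. Formula \eqref{flow} for $D$ remains valid for this action.

The next lemma splits the flow into its constituents. Its proof expands around the solution $A_j=0$, a device familiar from non-integrability proofs such as Ziglin's \cite{Zig}.

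\begin{lemma}\label{split}
An $\Omega$-subspace of a tensor space which is stable under $D$ is stable under $\p_t$ and under every $v_i$. In particular, a tensor annihilated by $D$ is annihilated by every $v_i$.
\end{lemma}

\begin{proof}
Passing to the top exterior power, we may assume that the subspace is a line.

Choose a homogeneous transcendence basis $z_0,\dots,z_m$ of $R$. Put $\varepsilon=z_0^{1/\deg z_0}$ and $w_s=z_s/\varepsilon^{\deg z_s}$ for $s\ge1$. Then $\Omega$ embeds into the field of Puiseux series in $\varepsilon$ over the algebraic closure of $\C(\la,w)$. A homogeneous element of $\cR$ of degree $a$ equals $\varepsilon^a$ times an algebraic function of $w$. Since $v_i$ raises degrees by one,
\[
v_i=\varepsilon\Big(\beta_{i0}(w)\,\varepsilon\p_\varepsilon+\sum_{s\ge1}\beta_{is}(w)\,\p_{w_s}\Big).
\]
Write tensors in the frame $\varepsilon\p_\varepsilon,\p_{w_1},\dots,\p_{w_m}$. Then $\p_t$ acts componentwise. The operator $v_i$ commutes with $\p_t$ and raises the power of $\varepsilon$ by one.

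Let $U$ span the line. Normalize it so that $U=\sum_{a\ge0}U_a\varepsilon^a$, with the exponents in a discrete set, and so that one component $\ell(U)$ equals $1$. Stability under $D$ means $DU=\ell(DU)\,U$, that is,
\[
\p_tU=-\sum_i\frac{\Phi_i}{t-\la_i},\qquad \Phi_i:=v_iU-\ell(v_iU)\,U .
\]
The coefficient $\Phi_{i,a}$ of $\varepsilon^a$ in $\Phi_i$ involves only the $U_b$ with $b\le a-1$. Suppose inductively that these do not depend on $t$. Then $\Phi_{i,a}$ does not depend on $t$, and
\[
\p_tU_a=-\sum_i\frac{\Phi_{i,a}}{t-\la_i}.
\]
The derivative of an algebraic function of $t$ has no residues. Hence $\Phi_{i,a}=0$ for all $i$, and $\p_tU_a=0$. By induction $\p_tU=0$ and $\Phi_i=0$, which is the first claim.

If $DU=0$, apply the first claim to the line spanned by $(1,U)$ in the direct sum of $\Omega$ and the tensor space.
\end{proof}

\subsection{The scalar equation}

Put $H^{(m)}=D^mH$. On a solution of \eqref{sch}, this is the $(m+1)$-st derivative of $\log\tau$ with respect to $t$.

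\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, $N\ge4$, and $\nu=(N-2)d-Nr$.
\begin{itemize}
\item[(a)] The functions $H,\dots,H^{(\nu-1)}$ are algebraically independent over $\C(\la,c)$. There is an irreducible polynomial $E$, unique up to a constant factor, such that every solution of \eqref{sch} satisfies \eqref{ode}.
\item[(b)] Every $G$-invariant rational function of the residues is a rational function of $\la$, $c$ and $H,\dots,H^{(\nu)}$.
\item[(c)] There is a polynomial $\Delta$ in the same variables as $E$, not divisible by $E$, with the following property. Fix values of $\la_1,\dots,\la_{N-1}$ and $c$. Let $y(t)$ be a holomorphic solution of \eqref{ode} near $t_0$ for which $\Delta\ne0$ at $t_0$. Then $y$ is the function $H$ of a solution of \eqref{sch} with these values of $c$. This solution is unique up to constant conjugation.
\end{itemize}
\end{theorem}

\begin{proof}
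Let $\cK=\C(\la,c)(H,H',H'',\dots)\subset\cL$. This field is stable under $D$. The first three steps prove that $\cK=\cL$.

\smallskip\noindent\emph{Step 1: $\cL$ is algebraic over $\cK$.}
Let $W$ be the $\Omega$-span of the differentials of the elements of $\cK$, taken relative to $\C(\la)$. It is stable under $D$, hence under $\p_t$ and the $v_i$ by Lemma \ref{split}. Applying powers of $\p_t$ to $dH$ shows that $W$ contains $\sum_i(t-\la_i)^{-m}dh_i$ for every $m\ge1$. So it contains every $dh_i$. Applying the $v_i$ gives $d\cP\subset W$. By Theorem \ref{gen}, $W$ is the whole cotangent space, which proves the claim.

Now let $\iota$ be any automorphism of $\Omega$ over $\cK$. It commutes with $D$, because $\iota D\iota^{-1}$ and $D$ agree on $\cK$. It suffices to show that $\iota$ fixes $\cL$.

\smallskip\noindent\emph{Step 2: $\iota$ fixes all $h_i$ and $\{h_i,h_j\}$.}
Fix $j<N$ and consider $u=\iota D_j\iota^{-1}-D_j$. This derivation annihilates $\la$ and $c$, and it commutes with $D$. By Lemma \ref{split} it commutes with every $v_i$.

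Take $a$ and $q$ as in Lemma \ref{vi}(a). Applying $u$ to $v_iq=aq$ and to $v_ia=0$ gives
\[
v_i\Big(\frac{uq}{q}\Big)=ua,\qquad v_i(ua)=0 .
\]
If $ua\ne0$, then $y=uq/(q\cdot ua)$ solves $v_iy=1$, against Lemma \ref{vi}(c). So $u$ annihilates every root of $\chi_i$. The sum of the squares of these roots is $\kappa(C_i+C_N+2h_i)$, so $uh_i=0$. As $u$ commutes with the $v_i$, it annihilates $\cP$. By Theorem \ref{gen}, $u=0$.

Thus $\iota$ commutes with all the $D_j$. It therefore fixes $D_jH$ and $D_iD_jH$. By \eqref{der}, it fixes $h_j$ and $\ip{X}{[A_j,A_i]}=\{h_i,h_j\}$.

\smallskip\noindent\emph{Step 3: $\iota$ fixes $\cL$.}
Consider the transformed bracket and vector fields
\[
\{f,h\}^\iota=\iota\{\iota^{-1}f,\iota^{-1}h\},\qquad v_j^\iota=\iota v_j\iota^{-1}=\{h_j,\cdot\}^\iota .
\]
The Poisson bivector is annihilated by $D$. Since $\iota$ commutes with $D$, so is the transformed bivector. By Lemma \ref{split}, the transformed bivector is annihilated by each $v_i$. This gives
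\[
[v_i,v_j^\iota]=\{v_ih_j,\cdot\}^\iota=\{\{h_i,h_j\},\cdot\}^\iota .
\]
By Step 2 we have $\{h_i,h_j\}^\iota=\{h_i,h_j\}$. By the Jacobi identity the right-hand side is therefore $[v_i^\iota,v_j^\iota]$.

So $v_i-v_i^\iota$ commutes with every $v_j^\iota$. It also annihilates every $h_j$. Hence it annihilates $\iota\cP$, which is spanned by the functions $v^\iota_{i_1}\cdots v^\iota_{i_m}h_j$. It annihilates $\la$ and $c$ as well. Theorem \ref{gen}, transported by $\iota$, gives $v_i=v_i^\iota$.

Now $\iota$ commutes with the $v_i$ and fixes the $h_j$, so it fixes $\cP$. By Theorem \ref{gen} it fixes $\cL$. We conclude that $\cK=\cL$.

\smallskip\noindent\emph{Step 4: proof of (a)--(c).}
Let $H^{(m)}$ be the first derivative which is algebraic over the field generated by $\la$, $c$ and the preceding derivatives. Differentiating its minimal equation shows that all later derivatives lie in $\C(\la,c)(H,\dots,H^{(m)})$. So this field is $\cK=\cL$, and $m=\nu$ by Lemma \ref{cas}. Let $E$ be the minimal equation with denominators cleared. Then \eqref{ode} is an identity in $R[\la,\la_{ij}^{-1}]$, so it holds on every solution. This proves (a) and (b).

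By (b), the map $(\la,[x])\mapsto(\la,c,H,\dots,H^{(\nu)})$ is birational onto the hypersurface $E=0$. Choose $\Delta$ divisible by all $\la_{ij}$, by $\p E/\p H^{(\nu)}$, and by the denominators in the formulas (b) for a set of generators of $R$. The map is then an isomorphism over $\{\Delta\ne0\}$. Multiplying $\Delta$ by a further factor, we may assume that all points over this set are stable.

The isomorphism carries $D$ to the vector field whose integral curves are the jets of solutions of \eqref{ode}. Given $y$, lift its jet at $t_0$ to a point of $V$, and solve \eqref{sch} with this initial value. The resulting function $H$ coincides with $y$, since both define the same integral curve. The jet of $y$ and the values of $c$ determine all invariants at $t_0$. By stability they determine the initial value up to conjugation.
\end{proof}

\begin{remark}\rm
The Casimir functions cannot be omitted from (b). For $\mathfrak{sl}(M)$ with $M\ge3$, the symmetry $A_j\mapsto-A_j^{\rm T}$ preserves $\tau$ and changes the sign of $\operatorname{tr}A_j^3$. The polynomial $\Delta$ cannot be omitted from (c), since Okamoto's equation itself has singular solutions.
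\end{remark}

\subsection{Explicit equations for $N>\dim\g$}

When the residues span $\g$, derivatives with respect to all the poles give explicit equations of low order. Given a function $F(\la_1,\dots,\la_N)$ and constants $C_j$, define
\begin{equation}\label{gf}
g_{jj}=C_j,\qquad g_{ij}=\la_{ij}^2\,\p_i\p_jF\quad(i\ne j),\qquad f_{ijk}=-\la_{ij}\la_{jk}\la_{ki}\,\p_i\p_j\p_kF ,
\end{equation}
where $\p_i$ is the derivative with respect to $\la_i$. The indices $i,j,k,l$ run from $1$ to $N$. The indices $a,b$ run from $1$ to $d$ and are summed when repeated. Call $F$ \emph{non-degenerate} if the $d\times d$ matrix $(g_{ab})$ has an inverse $(g^{ab})$. In that case put $S_{ij,kl}=f_{ija}\,g^{ab}f_{bkl}$.

\begin{theorem}\label{explicit}
Let $N>d$, and consider a solution of \eqref{sch} for which $A_1,\dots,A_d$ is a basis of $\g$. Then $F=\log\tau$ is non-degenerate and satisfies the following equations.
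\begin{itemize}
\item M\"obius covariance:
\begin{equation}\label{e1}
L_{-1}F=0,\qquad L_0F=-\tfrac12\sum_jC_j,\qquad L_1F=-\sum_j\la_jC_j .
\end{equation}
\item Rank conditions:
\begin{equation}\label{e2}
g_{ij}=g_{ia}\,g^{ab}g_{bj},\qquad f_{ijk}=g_{ia}\,g^{ab}f_{bjk}.
\end{equation}
\item The third order equations
\begin{equation}\label{e3}
g^{ab}S_{ia,jb}=-\kappa\,g_{ij},\qquad S_{ij,kl}+S_{jk,il}+S_{ki,jl}=0 .
\end{equation}
\item The fourth order equations, for distinct $i,j,k,l$:
\begin{equation}\label{e4}
\p_lf_{ijk}=\frac{S_{li,jk}}{\la_{li}}+\frac{S_{lj,ki}}{\la_{lj}}+\frac{S_{lk,ij}}{\la_{lk}} .
\end{equation}
\end{itemize}
Conversely, every non-degenerate holomorphic solution of \eqref{e1}--\eqref{e4} is locally equal to $\log\tau$ for a solution of \eqref{sch} in a semisimple Lie algebra of dimension $d$ with Killing form $\kappa\ip{\,}{}$. This algebra and the residues are determined, up to isomorphism, by the values of $g_{ij}$ and $f_{ijk}$ at one point.
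\end{theorem}

\begin{proof}
By \eqref{der},
\[
g_{ij}=\ip{A_i}{A_j},\qquad f_{ijk}=\ip{A_i}{[A_j,A_k]},\qquad S_{ij,kl}=\ip{[A_i,A_j]}{[A_k,A_l]} .
\]
Equations \eqref{e1} follow from \eqref{tau} and $\sum_jA_j=0$. Equations \eqref{e2} express $A_i$ in the basis $A_1,\dots,A_d$. Equations \eqref{e3} are the identity $\operatorname{tr}(\ad A_i\ad A_j)=\kappa g_{ij}$ and the Jacobi identity. Equation \eqref{e4} follows from \eqref{sch}. These computations are valid for semisimple algebras too.

Conversely, let $F$ be a non-degenerate solution. Differentiating \eqref{e1} with respect to $\la_j$ and taking linear combinations, we find
\begin{equation}\label{ward}
\sum_kg_{jk}=0,\qquad \p_jF=\sum_{k\ne j}\frac{g_{jk}}{\la_{jk}} .
\end{equation}
Together with \eqref{e2}, this gives $\sum_if_{ijk}=0$.

Fix a point $\la^0$, and let $\mathfrak a$ be the quotient of $\C^N$ by the kernel of $(g_{ij}(\la^0))$. By \eqref{e2}, it has dimension $d$ and carries a non-degenerate form and a skew trilinear form $f$. Define a bracket on $\mathfrak a$ by $\ip{x}{[y,z]}=f(x,y,z)$. By \eqref{e3}, this is a Lie bracket with Killing form $\kappa\ip{\,}{}$. So $\mathfrak a$ is semisimple. The images of the coordinate vectors sum to zero by \eqref{ward}. Take them as initial values for \eqref{sch} at $\la^0$, and let $\tilde\tau$ be the tau-function of the resulting solution.

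We claim that for any non-degenerate solution, all first derivatives of $g_{ij}$ and $f_{ijk}$ are given by universal rational expressions in $\la$, $g$ and $f$. For distinct indices this follows from \eqref{e4} and from the identity $\p_kg_{ij}=\la_{ij}f_{ijk}/(\la_{ki}\la_{kj})$, which is part of \eqref{gf}. The remaining derivatives reduce to these through
\[
\p_ig_{ij}=-\sum_{k\ne i,j}\p_ig_{kj},\qquad \p_if_{ijk}=-\sum_{l\ne i,j,k}\p_if_{ljk}.
\]
So the arrays $(g,f)$ built from $F$ and from $\log\tilde\tau$ solve the same first order system. They agree at $\la^0$, hence near $\la^0$. By \eqref{ward}, $F-\log\tilde\tau$ is constant.
\end{proof}

\begin{remark}\rm
Equations \eqref{e2} and \eqref{e3} come from identities among arbitrary elements of $\g$. They therefore remain true if the residues are replaced by the moments $\cB_m=\sum_j\la_j^mA_j$ of \cite{KS}, provided $\cB_1,\dots,\cB_d$ is a basis. By \eqref{gf},
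\begin{align*}
\ip{\cB_m}{\cB_n}&={:}\,L_{m+1}L_{n-1}-2L_mL_n+L_{m-1}L_{n+1}\,{:}\;F+\sum_j\la_j^{m+n}C_j,\\
\ip{\cB_k}{[\cB_m,\cB_n]}&=-\,{:}\det\begin{pmatrix}L_{k-1}&L_k&L_{k+1}\\ L_{m-1}&L_m&L_{m+1}\\ L_{n-1}&L_n&L_{n+1}\end{pmatrix}{:}\;F ,
\end{align*}
where the colons place all derivatives to the right of their coefficients. In this form the equations do not depend on $N$. For $\mathfrak{sl}(2)$, the first equation in \eqref{e3} gives $f_{123}^2=-2\det(g_{ab})$. Written for $\cB_1,\cB_2,\cB_3$, this is the identity from which the third order equation of \cite{KS} is derived.
\end{remark}

\section{Four simple poles: recovering Okamoto's equation}

Let $N=4$. A M\"obius map $\mu$ sends $\la_1,\la_2,\la_3$ to $0,1,\infty$. It replaces $H$ by $\hat H$, where
\[
H=\mu'(t)\,\hat H+C_4\,\frac{\mu''(t)}{2\mu'(t)},
\]
so it does not change the field $\cK$. We write $t$ again for the new position of the fourth pole, and put
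\[
\sigma=t(t-1)\hat H=(t-1)h_1+t\,h_2 .
\]
By Theorem \ref{main}, the Schlesinger system is birationally equivalent to one equation for $\sigma(t)$ of order $2d-4r$. This order is $8$ for $\mathfrak{sl}(3)$, $2(M-1)^2$ for $\mathfrak{sl}(M)$, and $20$ for $G_2$.

For any $\g$, the first two derivatives of $\sigma$ give
\[
h_1=t\sigma'-\sigma,\qquad h_2=\sigma-(t-1)\sigma',\qquad t(t-1)\sigma''=\ip{X}{[A_1,A_2]} .
\]
Also $\ip{A_1}{A_2}=\gamma-\sigma'$, where $\gamma=\frac12(C_3-C_1-C_2-C_4)$. For $\mathfrak{sl}(2)$ the order is $2$, and the identity $f_{123}^2=-2\det(g_{ab})$ becomes
\begin{equation}\label{pvi}
\big(t(t-1)\sigma''\big)^2=-2\det\begin{pmatrix}
C_1&t\sigma'-\sigma&\gamma-\sigma'\\
t\sigma'-\sigma&C_4&\sigma-(t-1)\sigma'\\
\gamma-\sigma'&\sigma-(t-1)\sigma'&C_2
\end{pmatrix}.
\end{equation}
This is the known determinant form of the $\sigma$-equation of Painlev\'e VI (see e.g.\ \cite{GIL}). It turns into Okamoto's equation after a linear function of $t$ is added to $\sigma$. The substitution $A_j\mapsto-A_j$ fixes the expressions for $\sigma$, $\sigma'$ and $C_j$, and changes the sign of the expression for $\sigma''$. So \eqref{pvi} is the minimal equation for $\sigma''$, and it coincides with \eqref{ode} in these variables.

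\section{Discussion and Outlook}

For every simple Lie algebra and every $N\ge4$, a generic solution of the Schlesinger system is determined by its Casimir functions and by finitely many derivatives of $\log\tau$ with respect to one pole. For $N>\dim\g$, the explicit equations of \cite{KS} extend to all ranks with no increase in order, and the extended system characterizes the non-degenerate tau-functions. Several questions remain.

\begin{itemize}
\item The polynomial $E$ can be obtained by elimination from $H,DH,\dots,D^\nu H$, but we have no closed formula or degree bound for it. The first open case is the eighth order equation for $\mathfrak{sl}(3)$ with four poles.

\item Equation \eqref{ode} holds for all solutions, but the converse is proved only where $\Delta\ne0$. It does not cover residues in non-regular conjugacy classes, such as those of the Fuji--Suzuki--Tsuda system \cite{GIL2}. For these one would need an analogue of Theorem \ref{gen} on smaller symplectic leaves.

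\item Lemma \ref{split} uses the fact that the flow has only simple poles in $t$, with residues which raise the degree. Irregular singularities and curves of higher genus, both proposed in \cite{KS}, require a replacement for this argument.
\end{itemize}

\end{document}
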